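# Optimal Efficiency and Indistinguishability of Dephased Nanomaterial Quantum Emitters

Claude

*Autonomous unpublished manuscript*

## Abstract

Nanomaterials emit single photons at room temperature, but dephasing makes the photons distinguishable. Cavities that counteract this have been optimized one design at a time. Here we optimize over all passive linear photonic networks, static or time dependent, for a two-level emitter with Markovian dephasing. We prove that any $k$ optical modes together receive the photon with probability at most $1-(1-\Lambda)^k$, where $\Lambda$ is the peak occupation of one closed cavity with the same total coupling $g$. It follows that $\Lambda$ is exactly the best product of efficiency $\eta$ and indistinguishability $I$. A switched cavity approaches this value with $I\to1$. For negligible background decay we obtain the entire optimal trade-off in closed form. If $g$ is at most one eighth of the emitter linewidth, every network obeys $\eta I\le1/2$ and $\eta^2I\le1/3$, and both constants are sharp. We also prove that static networks, including cascades of any length, fall well short of the optimum at high indistinguishability under strong dephasing.

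## Table of Contents

- 1.0.0 Introduction
- 2.0.0 A Limit for All Photonic Networks
- 3.0.0 Optimal Single Photon Sources
- 4.0.0 Static Networks
- 5.0.0 Implications for Nanomaterial Emitters
- Conclusions and Outlook

## 1.0.0 Introduction

### 1.1.0 *Quantum Emitters in Cavities*

Photonic quantum information processing needs sources that deliver a photon with high probability and always in the same optical mode. In their review of nanomaterials for quantum information, Alfieri *et al.*[1] set the targets at $\eta>0.99$ and $I>0.99$. They note that room-temperature dephasing typically exceeds the radiative rate by a factor of $10^3$ to $10^6$, and they point to cavities, especially cascaded ones, as the route to warmer operation. This paper determines how far that route can go.

Grange *et al.*[2] showed that a narrow cavity can funnel broad emission into nearly identical photons. Choi *et al.*[3] added a second cavity and predicted $(I,\eta)=(0.950,\,0.0076)$ or $(0.315,\,0.986)$, depending on the design. Wein *et al.*[4] studied ultrasmall mode volumes, and Husel *et al.*[5] demonstrated funneling from carbon nanotube defects. Recently, Fasoulakis *et al.*[6] used a plasmonic–dielectric structure to relax the required quality factor, predicting $I\approx0.9$ with $\eta$ up to about 2%. Each of these results concerns a particular architecture.

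Several related ideas are established. Brightness theorems limit the concentration of partially coherent light into one mode[7,8], but they take the incident light as given, whereas a cavity changes what is emitted. Stationary filters trade efficiency against mode selectivity, and coherent time-dependent filters avoid that trade-off[9]. Dynamic control of cavity lifetime[10] and of emitter detuning[11] is known. Exact limits on transfer under relaxation have been found for spin systems[12], and majorization has been used to characterize Markovian thermalization[13]. To our knowledge, the optimum over all photonic environments of a dephased emitter has not been determined before.

### 1.2.0 *Model*

*1.2.1 Emitter and network*

We use the emitter model of refs.[2,3]. A two-level emitter is excited once, at $t=0$, with the field in vacuum. It decays into uncollected channels at rate $\gamma\ge0$ and dephases at rate $\gamma^*\ge0$. Its homogeneous linewidth is $\Gamma=\gamma+\gamma^*>0$.

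In the rotating-wave approximation, the single-excitation space is $\mathbb C|e\rangle\oplus\mathcal H$, where $\mathcal H$ is the one-photon space. We include waveguide and absorption continua in $\mathcal H$, so lossy networks are covered. Write $E=|e\rangle\langle e|$ and $\Pi=\mathbb 1-E$. In the interaction picture of the network and of any emitter detuning,

$$\dot\rho=-i[H(t),\rho]+\mathcal D(\rho),\qquad \rho(0)=E,\tag{1}$$

$$H(t)=|h(t)\rangle\langle e|+|e\rangle\langle h(t)|,\qquad \mathcal D(X)=\gamma^*EXE-\tfrac{\Gamma}{2}(EX+XE).$$

A *network with coupling at most $g$* is any piecewise continuous $h(t)\in\mathcal H$ with $\|h(t)\|\le g$, where $g>0$. For modes coupled directly to the emitter at rates $g_j$, the condition is $\sum_j|g_j|^2\le g^2$. The number of modes, their mutual couplings and their modulation are unrestricted.

*1.2.2 Figures of merit*

Collection, filtering and gating act as a contraction $K$ on $\mathcal H$. The collected photon has the unnormalized state $\sigma=K\Pi\rho(t)\Pi K^\dagger$, or a trace-norm limit of such states. If its eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$, the efficiency and Hong–Ou–Mandel indistinguishability are

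$$\eta=\sum_j\lambda_j,\qquad I=\eta^{-2}\sum_j\lambda_j^2.$$

## 2.0.0 A Limit for All Photonic Networks

A strongly dephased emitter reabsorbs from a mode as readily as it emits into it. Rate equations therefore suggest that one mode can take half of the excitation, a second mode half of the remainder, and so on. This picture ignores coherence and interference between modes. We now prove an exact version that holds at every coupling strength.

### 2.1.0 *The Closed Cavity*

Consider one lossless resonant mode $u$, with $h=igu$, and set $J=|e\rangle\langle u|-|u\rangle\langle e|$. In the Heisenberg picture its occupation obeys

$$Y'=g[J,Y]+\mathcal D(Y),\qquad Y(0)=|u\rangle\langle u|.\tag{2}$$

In the basis $(e,u)$, write $Y=\begin{pmatrix}x&y\\y&z\end{pmatrix}$. Then

$$x'=2gy-\gamma x,\qquad y'=g(z-x)-\tfrac\Gamma2y,\qquad z'=-2gy,\tag{3}$$

with initial values $(0,0,1)$. The entry $x(\tau)$ is the probability that the photon is in the cavity a time $\tau$ after excitation. Define

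$$\Lambda=\sup_{\tau\ge0}x(\tau).$$

For $\gamma=0$, the difference $d=z-x=1-2x$ solves $d''+\frac\Gamma2d'+4g^2d=0$, with $d(0)=1$ and $d'(0)=0$. This damped oscillator gives $\Lambda=\Lambda_0$, where

$$\Lambda_0=\begin{cases}\dfrac12,&g\le\Gamma/8,\\[2mm]\dfrac12\left[1+\exp\left(-\dfrac{\pi\Gamma}{\sqrt{64g^2-\Gamma^2}}\right)\right],&g>\Gamma/8.\end{cases}\tag{4}$$

At fixed $\Gamma$, every term of the Dyson series of (2) in the map $X\mapsto\gamma^*EXE$ is positive. Hence $x$ is nondecreasing in $\gamma^*$, and $\Lambda\le\Lambda_0$ for every $\gamma$.

**Lemma 1.** *Let $\gamma>0$. Then $x'$ has a first positive zero $\tau_*$. On $[0,\tau_*]$, the matrix $Y$ has smooth eigenvalues $a>b\ge0$, with $a'\le0\le b'$ and $a'(0)=b'(0)=0$. The unit eigenvector for $a$ is $v=s\,e+c\,u$, with $s(0)=0$ and $s,c>0$ for $\tau>0$. At $\tau_*$ we have $y'\le0$ and $z'\le0$.*

*Proof.* The evolution (2) preserves positivity, and $(x+z)'=-\gamma x$, so $x$ is integrable. Since $x'(0)=0$ and $x''(0)=2g^2$, it first increases and then has a first critical point $\tau_*$.

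On $(0,\tau_*]$ we have $y=(x'+\gamma x)/2g>0$. This gives $a>b$ and $s,c>0$. The commutator in (2) does not change eigenvalues, so

$$a'=s^2(\gamma^*x-\Gamma a),\qquad b'=c^2(\gamma^*x-\Gamma b).$$

Both vanish at $0$, and $a'\le0$ because $x\le a$. The function $F=\gamma^*x-\Gamma b$ satisfies $F(0)=0$ and $F'+\Gamma c^2F=\gamma^*x'\ge0$. Thus $F\ge0$ and $b'\ge0$. Finally, at $\tau_*$ we have $y'=x''/2g\le0$ and $z'=-2gy<0$. ∎

### 2.2.0 *The Mode Occupation Theorem*

**Theorem 1.** *For every network with coupling at most $g$ and every $k\ge1$,*

$$\lambda_1+\cdots+\lambda_k\le1-(1-\Lambda)^k.\tag{5}$$

The proof builds, from the closed-cavity solution, a quantity that no network can increase.

*2.2.1 Reductions*

A contraction cannot increase any ordered eigenvalue. By Ky Fan's maximum principle[14], the sum of the $k$ largest eigenvalues is the largest expectation of a rank-$k$ projector. It therefore suffices to bound $\operatorname{Tr}P\rho(t)$ for rank-$k$ projectors $P$ on $\mathcal H$.

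Replacing $h$ by a finite-dimensional projection $\tilde h$ changes $\rho(t)$ by at most $2\int_0^t\|h-\tilde h\|$ in trace norm, by Duhamel's formula. This can be made arbitrarily small, so we assume $k\le\dim\mathcal H<\infty$. We also assume $\gamma>0$. The case $\gamma=0$ follows by letting $\gamma\downarrow0$ at fixed $\Gamma$ and using $\Lambda\le\Lambda_0$.

Put $L=x(\tau_*)$. We prove (5) with $L$ in place of $\Lambda$. The case $k=1$, applied to the closed cavity itself, then shows that $L=\Lambda$.

We use induction on $k$. Let $S=1-(1-L)^{k-1}$, and assume that

$$\operatorname{Tr}P_0\rho(t)\le S\tag{6}$$

for all $t$ and all rank-$(k-1)$ projectors $P_0$ on $\mathcal H$. For $k=1$ this is trivial.

*2.2.2 The comparison function*

Call $(\tau,P)$ *admissible* if $0\le\tau\le\tau_*$ and $P$ is a rank-$k$ orthogonal projector on $\mathbb Ce\oplus\mathcal H$ with $\langle e|P|e\rangle\le s(\tau)^2$. The admissible set is compact. Define

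$$W=b(\tau)\mathbb 1+[a(\tau)-b(\tau)]P,\qquad Z=\operatorname{Tr}W\rho(t)-a(\tau)S,$$

and let $V(t)$ be the maximum of $Z$ over admissible pairs.

By Lemma 1, $a(\tau)\ge a(\tau_*)\ge L$. Also $\langle e|W|e\rangle\le b+(a-b)s^2=x\le L$. Hence

$$V(0)\le L(1-S).$$

Choosing $\tau=0$ gives $V(t)\ge\operatorname{Tr}P\rho(t)-S$ for every rank-$k$ projector on $\mathcal H$. If $V$ is nonincreasing, then

$$\operatorname{Tr}P\rho(t)\le S+L(1-S)=1-(1-L)^k,$$

which completes the induction.

The function $V$ is Lipschitz. Wherever $V$ and $\rho$ are differentiable, $\dot V=\partial_tZ$ at any maximizer, because $V-Z$ has a minimum in $t$ there. It remains to prove that $\partial_tZ\le0$ at a maximizer.

*2.2.3 Conditions at a maximizer*

Set $M=[W,\rho]$. Since $\mathcal D$ is self-adjoint for the trace pairing,

$$\partial_tZ=i\operatorname{Tr}HM+\operatorname{Tr}\rho\,\mathcal D(W).\tag{7}$$

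Conjugating $P$ by a unitary on $\mathcal H$, or by $e^{i\phi E}$, preserves admissibility. Under the second operation, $Z$ equals a constant plus $2\operatorname{Re}\big(e^{i\phi}\langle e|W\Pi\rho|e\rangle\big)$. Maximality under the two operations gives

$$\Pi M\Pi=0,\qquad \langle e|W\Pi\rho|e\rangle\ge0.\tag{8}$$

We need one more variation. Take a unit vector $u\in\mathcal H$ and a rank-$(k-1)$ projector $P_0$ on $\mathcal H$ with $P_0u=0$. Let $P_1=\Pi-P_0-|u\rangle\langle u|$, and let $Y$, $v$ and $J$ refer to $\operatorname{span}(e,u)$. The curve $P(\tau)=P_0+|v(\tau)\rangle\langle v(\tau)|$ is admissible. Along it, $W=Y+aP_0+bP_1$ and

$$\frac{dZ}{d\tau}=\operatorname{Tr}\rho Y'+a'(\operatorname{Tr}P_0\rho-S)+b'\operatorname{Tr}P_1\rho\ \ge\ \operatorname{Tr}\rho Y'.\tag{9}$$

The inequality uses Lemma 1 and (6).

*2.2.4 Maximizers with $\tau=0$ or $\langle e|P|e\rangle<s^2$*

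If $\langle e|P|e\rangle<s^2$, all small unitary rotations of $P$ are admissible, so $M=0$.

If $\tau=0$, then $W=P$ and $Pe=0$. For any unit $u$ in the range of $P$, maximality and (9) give

$$0\ge\operatorname{Tr}\rho Y'(0)=2g\operatorname{Re}\langle u|\rho|e\rangle.$$

The phase of $u$ is arbitrary, so $P\rho e=0$ and $Me=0$. As $M$ is anti-Hermitian, (8) again yields $M=0$.

In both cases, (7) and (8) give

$$\partial_tZ=-\gamma\langle e|W|e\rangle\langle e|\rho|e\rangle-\Gamma\langle e|W\Pi\rho|e\rangle\le0.$$

*2.2.5 Maximizers with $\tau>0$ and $\langle e|P|e\rangle=s^2$*

Here $v=Pe/s$ has the form $s\,e+c\,u$ for a unit $u\in\mathcal H$. The projector $P_0=P-|v\rangle\langle v|$ annihilates $e$ and $u$, so the maximizer lies on a curve of the type used in (9). Since $y>0$, (8) gives $\langle u|\rho|e\rangle\ge0$.

The operator $M$ is anti-Hermitian and traceless, and $\Pi M\Pi=0$. Hence $M=|m\rangle\langle e|-|e\rangle\langle m|$ for some $m\in\mathcal H$. Because $M=(a-b)[P,\rho]$, its matrix elements vanish within the range of $P$ and within the kernel of $P$. This has three consequences:

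- For $w$ in the range of $P_0$, we have $0=\langle w|M|v\rangle=s\langle w|m\rangle$.
- For $w$ in the range of $P_1$, we have $0=\langle w|M|ce-su\rangle=c\langle w|m\rangle$.
- Thus $m=\mu u$, and $\langle v|M|v\rangle=0$ forces $\mu$ to be real.

So $M=-\mu J$. Conjugation by $e^{\theta J}$ with small $\theta<0$ lowers $\langle e|P|e\rangle$ and is admissible. Maximality then implies

$$0\le\operatorname{Tr}\rho[J,W]=\operatorname{Tr}JM=2\mu.$$

Whatever coupling vector the network uses, we therefore have

$$i\operatorname{Tr}HM=2\mu\operatorname{Im}\langle u|h\rangle\le2\mu g=g\operatorname{Tr}\rho[J,Y].$$

Since $\mathcal D(W)=\mathcal D(Y)$, equations (2) and (7) give $\partial_tZ\le\operatorname{Tr}\rho Y'$.

If $\tau<\tau_*$, then $dZ/d\tau=0$, and (9) gives $\operatorname{Tr}\rho Y'\le0$. If $\tau=\tau_*$, Lemma 1 gives

$$\operatorname{Tr}\rho Y'=2y'\langle u|\rho|e\rangle+z'\langle u|\rho|u\rangle\le0.$$

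Thus $V$ is nonincreasing, and Theorem 1 is proved. ∎

The left side of (5) is convex in $\sigma$. The theorem therefore also holds after averaging over spectral diffusion or a random excitation time.

## 3.0.0 Optimal Single Photon Sources

### 3.1.0 *The Efficiency–Indistinguishability Trade-off*

**Theorem 2.** *Consider all networks with coupling at most $g$, and let $q=1-\Lambda$.*

*(i) For all $\gamma$ and $\gamma^*$, the supremum of $\eta I$ is $\Lambda$. The supremum of $\eta$ subject to $I=1$ is also $\Lambda$.*

*(ii) If $1-q^k\le\eta\le1-q^{k+1}$ for an integer $k\ge0$, then*

$$\eta^2I\le\frac{\Lambda(1-q^{2k})}{2-\Lambda}+(\eta-1+q^k)^2.\tag{10}$$

*For every $\eta$, we have $\eta^2I\le\Lambda/(2-\Lambda)$.*

*(iii) For $\gamma=0$, every point of the boundary (10) is approached arbitrarily closely. As $\eta\to1$, the optimal indistinguishability tends to $\Lambda_0/(2-\Lambda_0)$.*

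*Proof.* (i) We have $\eta I=\sum_j\lambda_j^2/\eta\le\lambda_1\le\Lambda$. Conversely, couple to one closed cavity for a time $t_0$ and then collect only that mode. This gives $I=1$ and $\eta=x(t_0)$.

(ii) Let $m_j=\Lambda q^{j-1}$ for $j\le k$, let $m_{k+1}=\eta-1+q^k$, and let all later terms vanish. By Theorem 1, every partial sum of $m_j-\lambda_j$ is nonnegative. The sequence $m_j+\lambda_j$ is nonincreasing and tends to zero, so summation by parts gives

$$\sum_j(m_j-\lambda_j)(m_j+\lambda_j)\ge0.$$

This is (10). The untruncated sequence $m_j=\Lambda q^{j-1}$ gives the second bound.

(iii) Couple to orthonormal empty modes $u_1,\dots,u_{k+1}$ in turn, each for a time $t_0$. During step $j$, the block of $\rho$ on $\operatorname{span}(e,u_j)$ obeys closed equations and starts as a multiple of $E$. The final occupations are therefore $x(t_0)[1-x(t_0)]^{j-1}$. Let $x(t_0)\to\Lambda$ and attenuate the last mode, so that the diagonal of $\sigma$ tends to $(m_j)$. Since $\operatorname{Tr}\sigma^2$ is at least the sum of the squared diagonal entries, (10) is approached. ∎

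Combining this with (4) and $\Lambda\le\Lambda_0$ gives

$$g\le\Gamma/8\quad\Longrightarrow\quad\eta I\le\tfrac12,\qquad\eta^2I\le\tfrac13.\tag{11}$$

For $\gamma=0$, both constants are sharp at every such $g$.

### 3.2.0 *Release at a Finite Rate*

Part (i) does not require decoupling the emitter. It is enough to open the cavity quickly compared with $R=4g^2/\Gamma$ and to gate the output.

**Proposition 1.** *Hold the cavity closed until its occupation is $n_0>0$. Then couple it to a waveguide at rate $\kappa$, with $\xi=R/\kappa<n_0/3$, and collect for a time $T=\kappa^{-1}\ln(1/\xi)$. Then*

$$\eta\ge n_0-3\xi,\qquad I\ge\left(\frac{n_0-3\xi}{n_0+\xi\ln(1/\xi)}\right)^2.$$

*Proof.* Let $p$ and $n$ be the emitter and cavity populations, and let $r$ be their real coherence. They obey

$$\dot r=g(p-n)-\tfrac12[\Gamma+\kappa(t)]r,\qquad \dot n=2gr-\kappa(t)n.$$

Thus $|r|\le2g/\Gamma$ at all times, and $\eta=\int\kappa n\,dt\le n_0+RT$.

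Now measure time from the opening, when the coherence is $r_0$. At that moment $\rho\ge|\psi\rangle\langle\psi|$, with $\psi=(r_0/\sqrt{n_0},\sqrt{n_0})$. Dropping the positive term $\gamma^*E\rho E$ from (1) gives a lower bound on $\sigma$, namely the pure wave packet $\sqrt\kappa\,\psi_u(t)$, where

$$\dot\psi_e=-g\psi_u-\tfrac\Gamma2\psi_e,\qquad\dot\psi_u=g\psi_e-\tfrac\kappa2\psi_u.$$

Since $|\psi_u|\le1$, the first equation gives $|\psi_e|\le2g/(\Gamma\sqrt{n_0})$. The second then gives

$$\left|\psi_u-\sqrt{n_0}\,e^{-\kappa t/2}\right|\le\frac{\xi}{\sqrt{n_0}}\left(1-e^{-\kappa t/2}\right).$$

Hence

$$\lambda_1\ge\int_0^T\kappa\psi_u^2\,dt\ge n_0(1-e^{-\kappa T})-2\xi\ge n_0-3\xi.$$

The claims follow from $\eta\ge\lambda_1$ and $I\ge(\lambda_1/\eta)^2$. ∎

### 3.3.0 *Losses During Storage*

Suppose the closed cavity has an intrinsic loss rate $\kappa_0$, with $\gamma\le\kappa_0\le\Gamma$. Adding $\kappa_0$ times the identity map to its generator gives the lossless generator with linewidth $\Gamma-\kappa_0$, plus the positive map $X\mapsto(\kappa_0-\gamma)EXE$. The Dyson series therefore gives

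$$\Lambda\ge n(t)\ge e^{-\kappa_0t}\,x_0(t),\tag{12}$$

where $x_0$ solves (3) with $\gamma=0$ and linewidth $\Gamma-\kappa_0$. The first inequality is Theorem 1.

## 4.0.0 Static Networks

The designs in refs.[2–6] contain no switch. We call a network *static* if its Hamiltonian is time independent and its light is collected from one-way output waveguides without a time gate. The next result is a counterpart of the limitation on stationary filters[9], with the action of the network on the emitter included.

### 4.1.0 *A Stronger Limit Without Switching*

**Theorem 3.** *Let $\varepsilon=4g^2/\Gamma^2$. Every static network with coupling at most $g$ and $\eta>\varepsilon$ satisfies*

$$I\le1-2\delta(1-\delta),$$

*where*

$$\delta=\frac{\eta-\varepsilon}{2\eta}\left(1-\frac{\sin\zeta}{\zeta}\right),\qquad\zeta=\frac{\pi(\eta-\varepsilon)}{2+4(\eta-\varepsilon)}.$$

For $\varepsilon\ll\eta\ll1$, the lower bound on $1-I$ is $\pi^2\eta^2/24$ to leading order. As $I\to1$, the limiting efficiency of a static network is at most $\varepsilon$, whereas a switched cavity reaches $\Lambda$.

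### 4.2.0 *Proof*

*4.2.1 The output is a mixture of delayed copies*

Work in the picture where $H$ is time independent, and let $U(t)=e^{-iHt-\Gamma Et/2}$ and $\psi(t)=U(t)e$. With $p=\langle e|\rho|e\rangle\le1$, Duhamel's formula reads

$$\rho(t)=|\psi(t)\rangle\langle\psi(t)|+\gamma^*\int_0^tp(\tau)\,|\psi(t-\tau)\rangle\langle\psi(t-\tau)|\,d\tau.$$

Let $\varphi$ be the collected wave packet generated by $\psi$, let $\varphi_\tau$ be its delay by $\tau$, and let $N=\|\varphi\|^2$. Then

$$\sigma=\int\frac{|\varphi_\tau\rangle\langle\varphi_\tau|}{N}\,\nu(d\tau).$$

The measure $\nu$ has total mass $\eta$. It consists of an atom of mass $N$ at zero and a density at most $\Gamma N$.

Apply Theorem 1 with the rates $(\gamma,\gamma^*)$ replaced by $(\Gamma,0)$. The collected state is then $|\varphi\rangle\langle\varphi|$. The matrix $Y$ has rank one, with amplitudes satisfying $\chi_e'=g\chi_u-\Gamma\chi_e/2$, $\chi_e(0)=0$ and $|\chi_u|\le1$. Hence $x=\chi_e^2\le\varepsilon$, and so $N\le\varepsilon$.

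*4.2.2 Passivity*

Differentiating $UU^\dagger$ gives

$$\Gamma\int_0^t|\psi(t-\tau)\rangle\langle\psi(t-\tau)|\,d\tau=\mathbb 1-U(t)U(t)^\dagger\le\mathbb 1.$$

Project onto the light collected by time $t$, and let $t\to\infty$ using Fatou's lemma. This yields $\Gamma\int_0^\infty|\langle f|\varphi_\tau\rangle|^2d\tau\le1$ for every unit wave packet $f$. Translating $f$ extends the integral to the whole line.

Choose $f$ to be the leading eigenvector of $\sigma$, and define $\vartheta(\tau)=\arccos\big(|\langle f|\varphi_\tau\rangle|/\sqrt N\big)$. Then

$$\Gamma N\int_{\mathbb R}\cos^2\vartheta(\tau)\,d\tau\le1.\tag{13}$$

*4.2.3 Few delays resemble the leading mode*

For $\theta<\pi/2$, the set $B_\theta=\{\tau:\vartheta(\tau)\le\theta\}$ is compact, because the overlap is continuous and vanishes at infinity. The angle between rays is a metric and is unchanged by a common delay. Therefore

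$$\vartheta(\tau+\tau_1-\tau_2)\le\vartheta(\tau)+\vartheta(\tau_1)+\vartheta(\tau_2).$$

The one-dimensional Brunn–Minkowski inequality states that $|A+B|\ge|A|+|B|$ for nonempty compact sets. It gives $|B_{(2j+1)\theta}|\ge(2j+1)|B_\theta|$, and hence $|B_\alpha|\ge(\alpha/\theta-2)|B_\theta|$ for $0<\alpha<\pi/2$. It follows that

$$\int\cos^2\vartheta\,d\tau=\int_0^{\pi/2}|B_\alpha|\sin2\alpha\,d\alpha\ge\left(\frac{\pi}{4\theta}-2\right)|B_\theta|.$$

Together with (13), this shows that

$$\nu(B_\theta)\le\varepsilon+\frac{4\theta}{\pi-8\theta}\qquad(0<\theta<\pi/8).$$

The last fraction is convex, vanishes at zero, and equals $\eta-\varepsilon$ at $\theta=\zeta/2$. Bounding it by its chord gives

$$\eta-\lambda_1=\int\sin^2\vartheta\,d\nu\ge(\eta-\varepsilon)\int_0^{\zeta/2}\left(1-\frac{2\theta}{\zeta}\right)\sin2\theta\,d\theta=\eta\delta.$$

Put $\ell=\lambda_1/\eta\le1-\delta$. If $\ell\ge1/2$, then $I\le\ell^2+(1-\ell)^2\le1-2\delta(1-\delta)$. Otherwise $I\le\ell<1/2$, and the same bound holds. ∎

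## 5.0.0 Implications for Nanomaterial Emitters

The new numbers in this section are evaluations of the formulas above. No simulation or experiment is involved.

### 5.1.0 *Comparison with Cascaded Cavities*

Table I in the arXiv version of ref.[3] treats a room-temperature silicon vacancy center with $\gamma^*=2500\gamma$ and $g=500\gamma$. Its smallest cascaded-cavity loss rate is $5\gamma$. Equation (4) gives $\Lambda<0.5404$. Equation (12), with $\kappa_0=5\gamma$ and $t=0.00402/\gamma$, gives a stored occupation above $0.529$.

| Quantity | Cascaded cavities[3] | Optimum over all networks |
|---|---|---|
| Largest $\eta I$ | 0.311 | between 0.529 and 0.541 |
| $\eta$ at $I\ge0.95$ | 0.0076 | at least 0.529, with $I\to1$ |
| $I$ at $\eta=0.986$ | 0.315 | at most 0.381 |

Near unit efficiency, little remains to be gained from any design. At high indistinguishability, the efficiency can rise about seventyfold. This needs a resource that ref.[3] does not assume: switching on a time scale well below $1/R$, which here is a few picoseconds.

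The advantage also holds against all static designs. Take $\gamma^*=10^4\gamma$ and $g=500\gamma$, so that $\varepsilon<0.01$. By Theorem 3, a static network has $\eta<0.25$ if $I\ge0.99$, and $\eta<0.07$ if $I\ge0.999$. Equation (12), with $\kappa_0=\gamma$ and $t=0.025/\gamma$, shows that a switched cavity exceeds $\eta=0.48$ as $I\to1$.

### 5.2.0 *Moderate Coupling*

Weaker coupling permits slower switching. As $\Gamma\to\infty$ at fixed $R$ and $\gamma$, equation (3) reduces to $x'=R(z-x)-\gamma x$ and $z'=-R(z-x)$. Its peak is

$$\Lambda=\frac{R}{\alpha_+}\left(\frac{\alpha_-}{\alpha_+}\right)^{\alpha_-/(\alpha_+-\alpha_-)},\qquad\alpha_\pm=R+\frac\gamma2\pm\sqrt{R^2+\frac{\gamma^2}4}.$$

For $R/\gamma=1$, $10$ and $100$, this gives $0.275$, $0.445$ and $0.491$. In the first case the storage time is $0.86/\gamma$, comparable to the emitter lifetime.

### 5.3.0 *Requirements for Photonic Quantum Computing*

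The targets $\eta>0.99$ and $I>0.99$ of ref.[1] require $\Lambda_0/(2-\Lambda_0)>0.99^3$. By (4), this forces

$$g>12.8\,\Gamma.$$

Even at the favorable end of the room-temperature range, $\gamma^*=10^3\gamma$, the coupling must exceed $1.28\times10^4\gamma$. Additional cavities, higher quality factors and modulation cannot relax this condition.

## Conclusions and Outlook

For a two-level emitter with Markovian dephasing, the best product $\eta I$ over all passive linear networks is the peak occupation of a single closed cavity. A cavity that stores the photon and then releases it approaches this value with $I\to1$. Under strong dephasing, static networks cannot do the same. Candidate emitters can thus be ranked by one number, $\Lambda$, before a device is designed.

Two questions remain open within the model. For $\gamma>0$ and $\eta>\Lambda$, equation (10) is an upper bound that we have not shown to be attained. The constants in Theorem 3 are also not claimed to be optimal.

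The assumptions indicate where to look for sources that exceed (11). We have not treated phonon baths with memory or frequency-dependent absorption and emission[15], Raman transitions, several emitters, repeated excitation, or measurement with feed-forward. Efficient and indistinguishable emission at room temperature requires either physics beyond the present model, such as these, or a coupling well above the emitter linewidth.
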